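\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\xx}{\pmb{x}}
\newcommand{\be}{\pmb{e}}
\newcommand{\ba}{\pmb{a}}
\newcommand{\bb}{\pmb{b}}
\newcommand{\bp}{\pmb{p}}
\newcommand{\ww}{\pmb{w}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\supp}{supp}
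\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Finite-mode flows on the sphere]{Maxwell multipoles and finite-mode solutions of the Euler equation on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine all solutions of the Euler and Navier--Stokes equations on the round sphere, rotating or not, which have $C^{1}$ vorticity and finitely many Fourier modes in longitude: they are the zonal flows and the Rossby--Haurwitz waves. In particular, no other solution is carried by finitely many spherical harmonics. The regularity assumption cannot be lowered to Lipschitz. The main step is carried out in a frame attached to a Maxwell multipole of the vorticity. As an application, we describe the limit states of the flow when all but finitely many degrees are damped.
\end{abstract}

\maketitle

\begin{scriptsize}
  \setcounter{tocdepth}{2}
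  \tableofcontents
\end{scriptsize}

\section{Introduction}

The motion of an incompressible fluid on a sphere is the basic model of large-scale atmospheric dynamics. It is usually studied by expanding the vorticity in spherical harmonics, or in Fourier series with respect to the longitude, and by discarding all but finitely many terms~\cite{Wil1992,MCT2016}. Since the equation is quadratic, the retained modes excite the discarded ones. A natural problem is therefore to find the solutions for which such a truncation is \emph{exact}.

Two families have long been known. The first consists of the \emph{zonal flows}, which are invariant under the rotations around an axis. The second consists of the \emph{Rossby--Haurwitz waves}~\cite{Ros1939,Hau1940,Tho1982}, whose vorticity is the sum of a harmonic of degree $1$ and a harmonic of degree $n$. These waves serve as a benchmark for numerical models~\cite{Wil1992}. Their stability has been studied by Constantin--Germain~\cite{CG2022}, and analogues on other manifolds have recently been constructed by Heslin--Preston~\cite{HP2026}.

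On flat tori, the corresponding problem has been solved. Elgindi--Hu--\v{S}ver\'ak~\cite{EHS2017} proved that a solution of the 2D Euler equation with finitely many Fourier modes is stationary, and that its modes lie on a line through the origin or on a circle centred at the origin. They deduced the limit states of the flow when viscosity is removed from finitely many modes. Kishimoto--Yoneda~\cite{KY2022} then classified the solutions with finitely many Fourier modes in 3D. Both works examine the convex hull of the Fourier support, and both use the fact that the product of two Fourier modes is a Fourier mode. On the sphere, the product of two harmonics is spread over many degrees, and the answer must be different since Rossby--Haurwitz waves travel. To our knowledge, the problem has remained open there.

Our main tool comes from the theory of anisotropic elasticity. Olive, Kolev, B.~Desmorat and R.~Desmorat~\cite{OKDD2016} studied the \emph{harmonic product}, which keeps only the top component of the product of two harmonics. The Cartan map turns it into the ordinary product of binary forms. Hence every harmonic factorizes into vectors, its \emph{Maxwell multipoles}, as was found by Sylvester~\cite{Syl1876} (see also~\cite{Bac1970}). We apply this factorization to the top component of the vorticity, and we write the equation in a frame whose vertical axis follows one of the multipoles. The motion of this frame only adds a linear term to the stream function.

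The second tool is the Newton polygon, used as in the work of Dixmier on the Weyl algebra~\cite{Dix1968} and of Abhyankar on the Jacobian problem~\cite{Abh1977}. It shows that a certain leading form of the vorticity must be a power, with exponent greater than one, of a leading form of a modified stream function. In the frame of a multipole, the first of these forms is a derivative of a Legendre polynomial and has a simple root. This contradiction is the core of the paper.

In the present work, we prove that \emph{zonal flows and Rossby--Haurwitz waves are the only solutions carried by finitely many spherical harmonics} (Theorem~\ref{thm:harmonics}). This holds for any isotropic linear dissipation and for a large class of inversion laws, including the surface quasi-geostrophic one. For the Euler and Navier--Stokes equations, we go beyond the analogue of the torus theorem, since we need no finiteness in latitude: \emph{the same conclusion holds for every solution with $C^{1}$ vorticity and finitely many Fourier modes in longitude} (Theorem~\ref{thm:wavenumbers}). It fails for Lipschitz vorticity. Finally, we obtain the spherical version of the partial damping theorem of~\cite{EHS2017} (Theorem~\ref{thm:damping}).

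\subsection*{Organization of the paper}

Section~\ref{sec:equation} presents the vorticity equation and its two classical families of solutions. In Section~\ref{sec:multipoles}, we recall the harmonic factorization and prove a rigidity theorem for Poisson brackets; a lemma on the smooth choice of a multipole is proved in Appendix~\ref{sec:appendix}. Solutions with finitely many harmonics are classified in Section~\ref{sec:harmonics}, and solutions with finitely many wavenumbers in Section~\ref{sec:wavenumbers}. Section~\ref{sec:dynamics} contains two consequences for the dynamics.

\subsection*{Notations}

We work with the following spaces of complex functions on the unit sphere $S^{2}$:
\begin{itemize}
  \item $\HH_{l}$: the spherical harmonics of degree $l$;
  \item $\PP_{N}=\HH_{0}\oplus\dotsb\oplus\HH_{N}$: the polynomials of degree at most $N$.
\end{itemize}
The other symbols are:
\begin{itemize}
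  \item $\xx=(x,y,z)$: a point of $S^{2}$, and $u=x+iy$;
  \item $\be_{1},\be_{2},\be_{3}$: the canonical basis, $\be_{3}$ being called \emph{vertical};
  \item $\Delta$: the Laplacian of $S^{2}$, equal to $-l(l+1)$ on $\HH_{l}$;
  \item $F_{l}$: the component of a function $F$ in $\HH_{l}$;
  \item $F^{(k)}$: its Fourier component of wavenumber $k$ in longitude;
  \item $\{F,G\}=\xx\cdot(\nabla F\times\nabla G)$: the Poisson bracket;
  \item $\langle\cdot,\cdot\rangle$, $\norm{\cdot}$: the scalar product and the norm of $L^{2}(S^{2})$;
  \item $I$: an open time interval.
\end{itemize}

\section{The vorticity equation on the sphere}\label{sec:equation}

In this section, we fix a basis of spherical harmonics, state the equation and describe its elementary solutions.

\subsection{Spherical harmonics}

Away from the poles, a function of wavenumber $k$ can be written as $u^{k}A(z)$. Since $\{u,z\}=iu$, we have
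\begin{equation}\label{eq:bracket}
  \{u^{k}A,\,u^{k'}B\}=i\,u^{k+k'}\left(kAB'-k'A'B\right)
\end{equation}
for all functions $A,B$ of class $C^{1}$ on $(-1,1)$.

The space $\HH_{l}$ has the basis
\begin{equation*}
  Y_{l}^{k}=u^{k}\,G_{l,k}(z),\qquad -l\le k\le l,
\end{equation*}
where $G_{l,k}$ is a monic polynomial of degree $l-k$. For $k\ge0$, it is proportional to the $k$-th derivative of the Legendre polynomial of degree $l$. By Rolle's theorem, \emph{its $l-k$ roots are then simple and lie in $(-1,1)$}. We also have $G_{l,-k}=(z^{2}-1)^{k}G_{l,k}$, so that $Y_{l}^{-k}=(-1)^{k}\overline{Y_{l}^{k}}$.

\begin{defn}
  The \emph{support} of a polynomial $F=\sum a_{l,k}Y_{l}^{k}$ is the finite set
  \begin{equation*}
    \supp F:=\{(l,k);\ a_{l,k}\neq0\}.
  \end{equation*}
\end{defn}

If $F$ is real, its support is invariant under $(l,k)\mapsto(l,-k)$.

\subsection{The equation}

Let $\Lambda$ and $D$ be operators which act on $\HH_{l}$, for $l\ge1$, as multiplication by real numbers $\lambda_{l}$ and $d_{l}$. We consider the equation
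\begin{equation}\label{eq:vorticity}
  \partial_{t}q+\{\Lambda q,q\}=Dq .
\end{equation}
A \emph{solution} is a real function $q\in C^{1}(I\times S^{2})$, with zero mean at each time, such that
\begin{equation}\label{eq:components}
  \partial_{t}q_{l}+\{\Lambda q,q\}_{l}=d_{l}\,q_{l},\qquad l\ge1 .
\end{equation}
We shall always assume either that $q(t)$ is a polynomial or that $\Lambda=\Delta^{-1}$. In both cases $\Lambda q(t)$ is of class $C^{2}$, and the bracket is a continuous function on $S^{2}$.

\begin{ex}
  For $\Lambda=\Delta^{-1}$, the function $q$ is the vorticity and $\psi=\Lambda q$ is the stream function. The Euler equation corresponds to $D=0$ and the Navier--Stokes equation to $D=\nu(\Delta+2)$. The choices $\Lambda=-(-\Delta)^{-s}$ with $s>0$ give the generalized surface quasi-geostrophic equations.
\end{ex}

For a vector $\bb$, we have
\begin{equation}\label{eq:rotation}
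  \{\bb\cdot\xx,F\}=-(\bb\times\xx)\cdot\nabla F .
\end{equation}
Let $R:I\to\SO(3)$ be of class $C^{1}$ and define $\bb(t)$ by $R^{-1}\dot R\,\xx=\bb\times\xx$. The operators $\Lambda$, $D$ and the bracket commute with rotations. Hence, by~\eqref{eq:rotation}, the function $\tilde q(t,\xx):=q(t,R(t)\xx)$ satisfies
\begin{equation}\label{eq:moving}
  \partial_{t}\tilde q+\{\Lambda\tilde q+\bb\cdot\xx,\ \tilde q\}=D\tilde q .
\end{equation}

\begin{rem}\label{rem:planet}
  For $\Lambda=\Delta^{-1}$, $D=\nu(\Delta+2)$ and $\bb=\Omega\be_{3}$, equation~\eqref{eq:moving} governs the absolute vorticity on a planet which rotates with angular velocity $\Omega$. This change of frame preserves both the degrees and the wavenumbers. Our results thus cover the rotating sphere.
\end{rem}

\subsection{Elementary solutions}

Among the real functions of $L^{2}(S^{2})$ with zero mean, let $\cZ$ be the set of those which are invariant under the rotations around some axis. Let $\cE$ be the set of those which belong to $\cZ$ or to $\HH_{1}\oplus\HH_{n}$ for some $n\ge2$.

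\begin{defn}
  Let $t_{0}\in I$. A solution is \emph{elementary} if it has one of the two following forms.
  \begin{enumerate}
    \item \emph{Zonal flow}: $q(t_{0})\in\cZ$ and $q_{l}(t)=e^{d_{l}(t-t_{0})}q_{l}(t_{0})$ for all $l$.
    \item \emph{Rossby--Haurwitz wave}: for some $n\ge2$ and some $h\in\HH_{n}$,
          \begin{equation*}
            q(t,\xx)=\ba(t)\cdot\xx+e^{d_{n}(t-t_{0})}\,h\left(R_{n}(t)^{-1}\xx\right),
          \end{equation*}
          where $\ba(t)=e^{d_{1}(t-t_{0})}\ba(t_{0})$, and $R_{n}(t)$ is the rotation with rotation vector $(\lambda_{n}-\lambda_{1})\int_{t_{0}}^{t}\ba(s)\,ds$.
  \end{enumerate}
\end{defn}

Both forms do solve~\eqref{eq:components}, as the next proof shows.

\begin{lem}\label{lem:dense}
  If a solution satisfies $q(t)\in\cE$ for all $t$ in a dense subset of $I$, then it is elementary.
\end{lem}

\begin{proof}
  The set $\cE$ is closed in $L^{2}$. Indeed, $\cZ$ is closed because the set of axes is compact, each $\HH_{1}\oplus\HH_{n}$ is closed, and a limit of elements of $\HH_{1}\oplus\HH_{n_{j}}$ with $n_{j}\to\infty$ lies in $\HH_{1}$. Therefore $q(t)\in\cE$ for all $t$. For such a function,
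  \begin{equation*}
    \{\Lambda q,q\}_{l}=(\lambda_{1}-\lambda_{l})\{q_{1},q_{l}\},\qquad l\ge1 .
  \end{equation*}
  In fact, both sides vanish if $q\in\cZ$, and $\{\Lambda q,q\}=(\lambda_{1}-\lambda_{n})\{q_{1},q_{n}\}\in\HH_{n}$ if $q=q_{1}+q_{n}$. Writing $q_{1}=\ba\cdot\xx$, we turn~\eqref{eq:components} into
  \begin{equation*}
    \dot\ba=d_{1}\ba,\qquad \partial_{t}q_{l}+(\lambda_{l}-\lambda_{1})(\ba\times\xx)\cdot\nabla q_{l}=d_{l}q_{l} .
  \end{equation*}
  Hence $q_{l}(t,\xx)=e^{d_{l}(t-t_{0})}q_{l}(t_{0},R_{l}(t)^{-1}\xx)$ for every $l$. If $q(t_{0})\in\HH_{1}\oplus\HH_{n}$, this is a Rossby--Haurwitz wave. If $q(t_{0})\in\cZ$, then $\ba$ is parallel to the symmetry axis, the rotations $R_{l}(t)$ act trivially, and we get a zonal flow.
\end{proof}

\section{Maxwell multipoles and Poisson brackets}\label{sec:multipoles}

This section is purely algebraic. We first recall the harmonic factorization, then we extend its multiplicative rule to a family of leading forms.

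\subsection{Harmonic factorization}

Identify $h=\sum_{k}a_{N,k}Y_{N}^{k}\in\HH_{N}$ with a homogeneous harmonic polynomial on $\CC^{3}$. The \emph{Cartan map} evaluates it on the isotropic vectors
\begin{equation*}
  \bp(\zeta):=\left(\frac{1-\zeta^{2}}{2},\ \frac{1+\zeta^{2}}{2i},\ \zeta\right),\qquad \zeta\in\CC .
\end{equation*}
At such a point, $u=1$, $x-iy=-\zeta^{2}$ and $z=\zeta$, while all multiples of $x^{2}+y^{2}+z^{2}$ vanish. We obtain the binary form, written in the affine coordinate $\zeta$,
\begin{equation}\label{eq:cartan}
  f_{h}(\zeta):=h(\bp(\zeta))=\sum_{k=-N}^{N}a_{N,k}\,\zeta^{N-k}.
\end{equation}
The \emph{harmonic product} of $h\in\HH_{N}$ and $g\in\HH_{M}$ is $h\ast g:=(hg)_{N+M}$. It satisfies $f_{h\ast g}=f_{h}f_{g}$, and the factorization of $f_{h}$ leads to the following result (see~\cite[Section 3 and Appendix B]{OKDD2016}).

\begin{thm}[Sylvester]
  Every real $h\in\HH_{N}\setminus\{0\}$, with $N\ge1$, can be written as
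  \begin{equation*}
    h=(\ww_{1}\cdot\xx)\ast\dotsb\ast(\ww_{N}\cdot\xx),\qquad \ww_{j}\in\RR^{3}.
  \end{equation*}
\end{thm}

The lines $\RR\ww_{j}$ are the \emph{Maxwell multipoles} of $h$. Since $a_{N,N}=f_{h}(0)=\prod_{j}\ww_{j}\cdot\bp(0)$ and $2\bp(0)=\be_{1}-i\be_{2}$, we see that
\begin{equation}\label{eq:vertical}
  \text{the vertical axis is a multipole of }h\iff(N,N)\notin\supp h .
\end{equation}
As observed in~\cite{OKDD2016}, there is no global equivariant choice of the factors. We only need to choose one of them, locally in time. The following lemma is proved in Appendix~\ref{sec:appendix}.

\begin{lem}\label{lem:frame}
  Let $N\ge1$ and let $h:I\to\HH_{N}\setminus\{0\}$ be real and of class $C^{1}$. There exist an open subinterval $J\subset I$ and a map $R:J\to\SO(3)$ of class $C^{1}$ such that the vertical axis is a multipole of $h(t)\circ R(t)$ for all $t\in J$.
\end{lem}

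\subsection{Leading forms}

Every polynomial on $S^{2}$ is an element of the ring $\CC[u,u^{-1},z]$, through the basis $Y_{l}^{k}$. Given a real number $c\ge0$, we assign to the monomial $u^{k}z^{j}$ the \emph{weight} $k+c(k+j)$. For $F\ne0$, let $w_{c}(F)$ be the largest weight of a monomial of $F$, and let $[F]_{c}$ be the sum of the terms of that weight. We set $w_{c}(0)=-\infty$.

Let $F=\sum a_{l,k}Y_{l}^{k}$ be a nonzero polynomial on $S^{2}$. Since $G_{l,k}$ is monic of degree $l-k$, we have
\begin{equation*}
  w_{c}(F)=\max\{k+cl;\ (l,k)\in\supp F\}.
\end{equation*}
Moreover, if $\Gamma_{c}(F)$ denotes the set of points where this maximum is attained,
\begin{equation}\label{eq:leading}
  [F]_{c}=\sum_{\Gamma_{c}(F)}a_{l,k}\,u^{k}z^{l-k}\quad(c>0),\qquad
  [F]_{0}=\sum_{\Gamma_{0}(F)}a_{l,k}\,Y_{l}^{k}.
\end{equation}

\begin{rem}
  Keeping the terms of largest degree $l$, instead of largest weight, gives back the binary form~\eqref{eq:cartan} after setting $u=1$. The obvious rule $[FG]_{c}=[F]_{c}[G]_{c}$ is thus a variant of $f_{h\ast g}=f_{h}f_{g}$.
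\end{rem}

The next lemma adapts a classical fact on commuting quasi-homogeneous polynomials~\cite{Dix1968,Abh1977}.

\begin{lem}\label{lem:commuting}
  Let $F,G$ be nonzero polynomials on $S^{2}$ and let $c\ge0$. Set $\alpha=w_{c}(F)$, $\beta=w_{c}(G)$, and suppose that
  \begin{equation*}
    \alpha>0,\qquad \beta>c,\qquad w_{c}(\{F,G\})\le\alpha .
  \end{equation*}
  Let $A(z)$ and $B(z)$ be obtained by setting $u=1$ in $[F]_{c}$ and $[G]_{c}$.
  \begin{enumerate}
    \item For every $z_{0}\in\CC$, we have $\alpha\ord_{z_{0}}B=\beta\ord_{z_{0}}A$.
    \item Suppose that $c>0$. If $(l,k)$ is the point of largest (resp.\ smallest) degree of $\Gamma_{c}(F)$, then $\frac{\beta}{\alpha}(l,k)$ is the point of largest (resp.\ smallest) degree of $\Gamma_{c}(G)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Write $U=[F]_{c}$ and $V=[G]_{c}$. By~\eqref{eq:bracket},
  \begin{equation*}
    \{u^{k}z^{j},u^{k'}z^{j'}\}=i(kj'-k'j)\,u^{k+k'}z^{j+j'-1},
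  \end{equation*}
  so the bracket adds the weights and subtracts $c$. If $\{U,V\}$ were nonzero, we would get $w_{c}(\{F,G\})=\alpha+\beta-c>\alpha$. Hence
  \begin{equation*}
    0=\{U,V\}=iu\,(\partial_{u}U\,\partial_{z}V-\partial_{z}U\,\partial_{u}V).
  \end{equation*}
  Combining this with the Euler relations
  \begin{equation*}
    (1+c)u\,\partial_{u}U+cz\,\partial_{z}U=\alpha U,\qquad (1+c)u\,\partial_{u}V+cz\,\partial_{z}V=\beta V,
  \end{equation*}
  we obtain $\alpha U\partial_{z}V=\beta V\partial_{z}U$. A monomial of given weight is determined by its exponent of $z$, so $A$ and $B$ are nonzero, and
  \begin{equation*}
    \alpha\,B'/B=\beta\,A'/A .
  \end{equation*}
  The residues at $z_{0}$ give (1), and the residues at infinity give $\alpha\deg B=\beta\deg A$.

  Suppose that $c>0$. By~\eqref{eq:leading}, the exponents $j$ which occur in $A$ correspond to the points of $\Gamma_{c}(F)$ through
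  \begin{equation*}
    l=\frac{\alpha+j}{1+c},\qquad k=l-j .
  \end{equation*}
  The largest and smallest degrees $l$ correspond to $j=\deg A$ and $j=\ord_{0}A$. The same holds for $G$, with $\beta$ and $B$. The formulas are linear in $(\alpha,j)$, and (2) follows.
\end{proof}

\subsection{A rigidity theorem}

\begin{thm}\label{thm:rigidity}
  Let $q$ and $\chi$ be real polynomials on $S^{2}$ with zero mean, of degrees $N$ and $M$ with $N>M\ge2$. Suppose that:
  \begin{enumerate}
    \item[(a)] the vertical axis is a Maxwell multipole of $q_{N}$;
    \item[(b)] every $(l,k)\in\supp q$ with $2\le l<N$ belongs to $\supp\chi$;
    \item[(c)] $\supp\{q,\chi\}\subset\supp q$.
  \end{enumerate}
  Then $q$ is a function of $z$ alone.
\end{thm}

\begin{proof}
  Let $m$ be the largest integer such that $(N,m)\in\supp q$. Since $q$ is real and (a) holds, we have $0\le m<N$. For $c\ge0$, write $\alpha=w_{c}(q)$ and $\beta=w_{c}(\chi)$. Hypothesis (c) gives $w_{c}(\{q,\chi\})\le\alpha$. Since $q$ and $\chi$ are real, we have $\alpha\ge cN$ and $\beta\ge cM$. Hence Lemma~\ref{lem:commuting} applies to $F=q$ and $G=\chi$ for every $c>0$.

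  \smallskip
  \emph{Step 1: every $(l,k)\in\supp q$ satisfies $k\le m$.} Otherwise, the number
  \begin{equation*}
    c:=\max\left\{\frac{k-m}{N-l};\ (l,k)\in\supp q,\ l<N\right\}
  \end{equation*}
  is positive. The set $\Gamma_{c}(q)$ then contains $(N,m)$ and at least one point of smaller degree. By Lemma~\ref{lem:commuting}, $\frac{\beta}{\alpha}(N,m)\in\supp\chi$, and thus
  \begin{equation*}
    0<\beta/\alpha\le M/N<1 .
  \end{equation*}
  Let $(l,k)$ be the point of smallest degree of $\Gamma_{c}(q)$, so that $1\le l<N$. If $l\ge2$, this point belongs to $\supp\chi$ by (b), and $\beta\ge k+cl=\alpha$, which is false. If $l=1$, Lemma~\ref{lem:commuting} provides a point of $\supp\chi$ of degree $\beta/\alpha$, which is not an integer. Step 1 is proved.

  \smallskip
  \emph{Step 2: $m=0$.} Suppose that $m\ge1$, and let $m'=w_{0}(\chi)$ be the largest wavenumber of $\chi$. For $c>0$ small enough, $\Gamma_{c}(\chi)$ is a single point $(l',m')$, with $1\le l'\le M$. By Step 1, $\Gamma_{c}(q)=\{(N,m)\}$. Lemma~\ref{lem:commuting} shows that these two points are proportional. Hence $m'=ml'/N$, and
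  \begin{equation*}
    0<m'<m .
  \end{equation*}
  In particular $m\ge2$, so $(1,m)\notin\supp q$. By (b), no point $(l,m)$ with $2\le l<N$ belongs to $\supp q$ either. Therefore $[q]_{0}$ is a nonzero multiple of $Y_{N}^{m}$.

  We now apply Lemma~\ref{lem:commuting} with $c=0$, which is allowed since $\alpha=m$ and $\beta=m'>0$. The polynomial $A$ is a multiple of $G_{N,m}$, and it has a simple root $z_{0}$ because $m<N$. We get $\ord_{z_{0}}B=m'/m$, which is not an integer. Step 2 is proved.

  \smallskip
  All the wavenumbers of $q$ are thus at most $0$. Since $q$ is real, they are all equal to $0$.
\end{proof}

\section{Solutions with finitely many harmonics}\label{sec:harmonics}

We shall use the following observation. Given finitely many continuous functions on an interval, there is a subinterval on which each of them vanishes either identically or nowhere.

\begin{thm}\label{thm:harmonics}
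  Suppose that the numbers $\lambda_{l}$, for $l\ge2$, are pairwise distinct, and let $D$ be arbitrary. If $q$ is a solution of~\eqref{eq:vorticity} with values in some space $\PP_{N}$, then $q$ is a zonal flow or a Rossby--Haurwitz wave.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:dense}, it is enough to find, in any open subinterval $J\subset I$, a time at which $q\in\cE$. We may thus shrink $J$ as often as we wish. Assume first that each component $q_{l}$ vanishes identically or nowhere on $J$. If at most one degree $l\ge2$ occurs, then $q(t)\in\cE$. Otherwise, let $N>M\ge2$ be the two largest degrees which occur.

  Apply Lemma~\ref{lem:frame} to $h=q_{N}$, and set $\tilde q(t)=q(t)\circ R(t)$. The vertical axis is then a multipole of $\tilde q_{N}(t)$. Define
  \begin{equation*}
    \chi:=(\Lambda-\lambda_{N})\tilde q+\bb\cdot\xx,
  \end{equation*}
  with $\bb$ as in~\eqref{eq:moving}. For $l\ge2$, we have $\chi_{l}=(\lambda_{l}-\lambda_{N})\tilde q_{l}$. Hence $\chi$ has degree $M$, and hypothesis (b) of Theorem~\ref{thm:rigidity} holds for $\tilde q$ and $\chi$. Since $\{\tilde q,\tilde q\}=0$, equation~\eqref{eq:moving} reads
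  \begin{equation*}
    \{\tilde q,\chi\}=\partial_{t}\tilde q-D\tilde q .
  \end{equation*}
  Shrink $J$ once more, so that each coefficient of $\tilde q$ in the basis $(Y_{l}^{k})$ vanishes identically or nowhere. The supports of $\partial_{t}\tilde q$ and $D\tilde q$ are then contained in the support of $\tilde q$, which is hypothesis (c). By Theorem~\ref{thm:rigidity}, $\tilde q(t)$ depends only on $z$, and thus $q(t)\in\cZ$.
\end{proof}

\begin{ex}
  The hypothesis on $\Lambda$ cannot be dropped. The harmonic $h=x^{4}+y^{4}+z^{4}-\frac35\in\HH_{4}$ has the symmetries of a cube. The invariant polynomials of degree at most $4$ are spanned by $1$ and $h$, so that
  \begin{equation*}
    h^{2}=c_{0}+c_{4}h+h_{6}+h_{8},\qquad h_{6}\in\HH_{6},\quad 0\ne h_{8}\in\HH_{8}.
  \end{equation*}
  If $\lambda_{6}=\lambda_{8}$, then $q=h+h_{6}+h_{8}$ and $\Lambda q=\lambda_{8}q+(\lambda_{4}-\lambda_{8})h$ are both polynomials in $h$. Hence $q$ is a steady solution for $D=0$, although $q\notin\cE$.
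\end{ex}

\begin{rem}
  It is also essential that $q$ be real. Since $u^{l}\in\HH_{l}$, every polynomial in $u$ without constant term satisfies $\{\Lambda q,q\}=0$.
\end{rem}

\section{Solutions with finitely many wavenumbers}\label{sec:wavenumbers}

In this section $\Lambda=\Delta^{-1}$, and the dependence of the solution on the latitude is unrestricted.

\begin{thm}\label{thm:wavenumbers}
  Let $q\in C^{1}(I\times S^{2})$ be a solution of~\eqref{eq:vorticity}, with $\Lambda=\Delta^{-1}$ and $D$ arbitrary. Suppose that, at each time, only finitely many of the components $q^{(k)}(t)$ are nonzero. Then $q$ is a zonal flow or a Rossby--Haurwitz wave.
\end{thm}

The axis of the zonal flow need not be vertical, since every polynomial has finitely many wavenumbers. We shall reduce the theorem to the previous one by means of two propositions. In both of them, $K\ge1$ is an integer and $J\subset I$ is an open interval such that
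\begin{equation}\label{eq:top}
  q^{(K)}(t)\neq0,\qquad q^{(k)}(t)=0\ \text{ for }\abs{k}>K,\qquad t\in J .
\end{equation}
We write $q^{(k)}=u^{k}A_{k}(z)$, where $A_{k}$ is of class $C^{1}$ on $(-1,1)$. Taking the part of wavenumber $s$ in~\eqref{eq:components}, we get
\begin{equation}\label{eq:high}
  \{\Lambda q,q\}^{(s)}=0,\qquad s>K .
\end{equation}

\subsection{The highest wavenumber}

\begin{prop}\label{prop:top}
  There is an integer $n\ge K$ such that $q^{(K)}(t)=a(t)\,Y_{n}^{K}$ for all $t\in J$, where $a$ is of class $C^{1}$ and does not vanish.
\end{prop}

\begin{proof}
  Fix $t\in J$. Write $A=A_{K}$ and $\Lambda q^{(K)}=u^{K}\Psi(z)$. The function $\Psi$ is of class $C^{2}$ on $(-1,1)$, it is not identically zero, and
  \begin{equation*}
    A=L\Psi:=(1-z^{2})\Psi''-2(K+1)z\Psi'-K(K+1)\Psi .
  \end{equation*}
  By~\eqref{eq:bracket}, equation~\eqref{eq:high} for $s=2K$ reads $\Psi A'=\Psi'A$. Hence $A/\Psi$ is constant on every interval where $\Psi$ does not vanish.

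  Let $\mu$ be its value on one such interval, and let $T\subset(-1,1)$ be the largest open interval which contains that one and on which $A=\mu\Psi$. Suppose that $T$ has an endpoint $z_{0}\in(-1,1)$. On $T$, the function $\Psi$ is a nonzero solution of $L\Psi=\mu\Psi$, and this equation is regular at $z_{0}$. Thus $(\Psi,\Psi')(z_{0})\neq(0,0)$. It follows that $\Psi$ has no zero in a small open interval adjacent to $z_{0}$ outside $T$, on which $A=\mu'\Psi$ for some constant $\mu'$. Since $A$ is of class $C^{1}$, we get
  \begin{equation*}
    (A,A')(z_{0})=\mu\,(\Psi,\Psi')(z_{0})=\mu'\,(\Psi,\Psi')(z_{0}).
  \end{equation*}
  Hence $\mu'=\mu$, which contradicts the maximality of $T$.

  Therefore $q^{(K)}=\mu\,\Delta^{-1}q^{(K)}$ on $S^{2}$, and $q^{(K)}(t)$ is a nonzero multiple of some $Y_{n}^{K}$. A nonzero coefficient remains nonzero at nearby times, so $n$ is locally constant, hence constant on $J$.
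\end{proof}

\subsection{Descent to the lower wavenumbers}

\begin{prop}\label{prop:descent}
  We have $q(t)\in\PP_{n}$ for all $t\in J$.
\end{prop}

\begin{proof}
  Fix $t\in J$ and set $\chi:=(\Lambda-\lambda_{n})q$. It is a real function of class $C^{1}$, and $\{\chi,q\}=\{\Lambda q,q\}$. We have $\chi_{l}=(\lambda_{l}-\lambda_{n})q_{l}$, and this factor vanishes only for $l=n$. If $\chi=0$, then $q\in\HH_{n}$ and we are done. Otherwise, let $K'$ be the largest wavenumber of $\chi$. By Proposition~\ref{prop:top}, we have $0\le K'<K$.

  Write $\chi^{(k)}=u^{k}B_{k}(z)$ and $G=G_{n,K}$, so that $A_{K}=aG$. By~\eqref{eq:components} and Proposition~\ref{prop:top}, we have $\{\chi,q\}^{(K)}=(d_{n}a-\dot a)Y_{n}^{K}$. Together with~\eqref{eq:bracket} and~\eqref{eq:high}, this gives, for some constant $b$,
  \begin{equation}\label{eq:system}
    \sum_{k+k'=s}\left(k'B_{k'}A_{k}'-kB_{k'}'A_{k}\right)=
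    \begin{cases}
      0,  & s>K, \\
      bG, & s=K,
    \end{cases}
  \end{equation}
  where $k\le K$ and $k'\le K'$ in the sum. We distinguish three cases.

  \smallskip
  \emph{Case 1: $K'=0$.} Then $\chi=B_{0}(z)$, and the equation for $s=K$ is $-KaB_{0}'G=bG$. Hence $B_{0}'$ is constant and $\chi\in\HH_{1}$. It follows that $q\in\HH_{1}+\HH_{n}\subset\PP_{n}$.

  \smallskip
  \emph{Case 2: $K'\ge1$ and $n>K$.} The equation for $s=K+K'$ is
  \begin{equation*}
    K'B_{K'}G'=KB_{K'}'G .
  \end{equation*}
  The polynomial $G$ has at least one root in $(-1,1)$, and its roots are simple. On each of the intervals into which they divide $(-1,1)$, we have $B_{K'}=C\abs{G}^{K'/K}$ for some constant $C$. Each interval has a root of $G$ as an endpoint. Since $0<K'/K<1$ and $B_{K'}$ is of class $C^{1}$ at this root, $C=0$. Thus $B_{K'}=0$, contrary to the definition of $K'$, and this case does not occur.

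  \smallskip
  \emph{Case 3: $K'\ge1$ and $n=K$.} Here $G=1$ and $A_{K}=a$. Let us show, by induction on $j=0,\dotsc,K'$, that $B_{K'-j}$ is a polynomial of degree at most $j$.

  Assume this for all smaller values of $j$. For every $k>K'-j$, we then have $\chi^{(k)}\in\PP_{K'}$ (this component being zero if $k>K'$). Hence $q^{(k)}\in\PP_{K'}+\HH_{K}\subset\PP_{K}$. Since $K-j>K'-j\ge0$, it follows that $A_{K-r}$ is a polynomial of degree at most $r$ for $0\le r\le j$.

  Now take $s=K+K'-j\ge K$ in~\eqref{eq:system}. The terms of the sum are indexed by $(k,k')=(K-r,K'-j+r)$, with $0\le r\le j$. The term $r=0$ equals $-KaB_{K'-j}'$. For $j=0$, there is no other term and the right-hand side vanishes, so $B_{K'}$ is constant. For $j\ge1$, the other terms and the right-hand side are polynomials of degree at most $j-1$. This completes the induction.

  We have shown that $\chi^{(k)}\in\PP_{K'}$ for all $k\ge0$. Since $\chi$ is real, $\chi\in\PP_{K'}$, and therefore $q\in\PP_{K}=\PP_{n}$.
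\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wavenumbers}]
  For each integer $K$, the set of times at which $q^{(k)}=0$ for all $\abs{k}>K$ is closed in $I$, and these sets cover $I$. By Baire's theorem, any open subinterval of $I$ contains another one on which the wavenumbers are bounded. Let $K$ be the largest wavenumber which occurs there. If $K=0$, or if $q$ vanishes, then $q(t)\in\cZ$ on this interval. If $K\ge1$, then~\eqref{eq:top} holds on a smaller interval $J$. By Proposition~\ref{prop:descent} and Theorem~\ref{thm:harmonics}, $q(t)\in\cE$ for $t\in J$. We conclude by Lemma~\ref{lem:dense}.
\end{proof}

\begin{rem}
  Case 3 is the one where the vertical axis is not a multipole of $q_{n}$, by~\eqref{eq:vertical}. The function $G$ has no root, and the argument of Case 2 gives no information. The change of frame in Section~\ref{sec:harmonics} is what produces a root.
\end{rem}

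\begin{ex}\label{ex:modon}
  Theorem~\ref{thm:wavenumbers} is false for Lipschitz vorticity, as shown by the following simple version of the \emph{modons} of Tribbia and Verkley~\cite{Tri1984,Ver1984}. Fix $z_{0}\in(0,1)$. On each of the caps $\{\pm(z-z_{0})>0\}$, let $\psi_{\pm}=x\,\Psi_{\pm}(z)$ be the first Dirichlet eigenfunction of wavenumber $\pm1$, with $\Delta\psi_{\pm}=-\mu_{\pm}\psi_{\pm}$. The caps have different radii, so $\mu_{+}\neq\mu_{-}$. Both derivatives $\Psi_{\pm}'(z_{0})$ are nonzero, and we normalize them to be equal.

  The two pieces form a function $\psi$ of class $C^{1}$. Its Laplacian $q$ equals $-\mu_{\pm}\psi_{\pm}$ on each cap and is Lipschitz. Since $\{\psi,q\}=0$ almost everywhere, $q$ is a steady solution of the Euler equation, with wavenumbers $1$ and $-1$ only. Its gradient jumps across the circle $z=z_{0}$. Hence it is not a polynomial, and it could only be zonal around the vertical axis, which it is not. Thus $q\notin\cE$.
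\end{ex}

\section{Consequences for the dynamics}\label{sec:dynamics}

We keep $\Lambda=\Delta^{-1}$ in this section.

\subsection{Spreading over infinitely many modes}

\begin{cor}\label{cor:spreading}
  Let $q\in C^{\infty}(I\times S^{2})$ be a solution of the Euler equation which is not elementary.
  \begin{enumerate}
    \item The set of times at which $q(t)$ is a polynomial is at most countable.
    \item The set of times at which $q(t)$ has finitely many wavenumbers is meagre.
  \end{enumerate}
\end{cor}

\begin{proof}
  Smooth solutions of the Euler equation are determined, forward and backward in time, by their value at one time; this is the usual $L^{2}$ estimate for the difference of two velocity fields. Every smooth element of $\cE$ is the value of an elementary solution defined on $\RR$. Hence $q(t)\notin\cE$ for all $t$. By Theorem~\ref{thm:wavenumbers}, the closed set of times at which the wavenumbers are bounded by a given $K$ has empty interior, which proves (2).

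  Suppose that (1) fails. Then, for some $N$, the times at which $q(t)\in\PP_{N}$ accumulate at a point $t_{0}\in I$. Each coefficient of degree greater than $N$ is a smooth function of $t$ whose zeros accumulate at $t_{0}$, so it vanishes there to infinite order. In other words, $\partial_{t}^{j}q(t_{0})\in\PP_{N}$ for all $j\ge0$.

  Let $\Pi$ be the orthogonal projection onto $\PP_{N}$, and let $p$ be the solution near $t_{0}$ of the ordinary differential equation
  \begin{equation*}
    \dot p=-\Pi\{\Lambda p,p\},\qquad p(t_{0})=q(t_{0}).
  \end{equation*}
  By Leibniz's rule and induction on $j$, we have $\partial_{t}^{j}p(t_{0})=\partial_{t}^{j}q(t_{0})$ for all $j$. The function $(1-\Pi)\{\Lambda p,p\}$ is analytic in $t$ with values in $\PP_{2N}$, and its $j$-th derivative at $t_{0}$ is $-(1-\Pi)\partial_{t}^{j+1}q(t_{0})=0$. It thus vanishes identically, and $p$ solves the Euler equation. By Theorem~\ref{thm:harmonics}, $q(t_{0})\in\cE$, which is a contradiction.
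\end{proof}

\subsection{Partial damping}

Let $\Sigma$ be a finite set of positive integers and let $\HH_{\Sigma}:=\bigoplus_{l\in\Sigma}\HH_{l}$. We suppose that $d_{l}$ grows at most polynomially and that, for some $\delta>0$,
\begin{equation}\label{eq:damping}
  d_{l}=0\quad(l\in\Sigma),\qquad d_{l}\le-\delta\quad(l\notin\Sigma).
\end{equation}
The main example is the Navier--Stokes equation with viscosity removed from the degrees in $\Sigma$. As in~\cite{EHS2017}, the limit states are identified by a classification of finite-mode solutions.

\begin{thm}\label{thm:damping}
  Assume~\eqref{eq:damping}, and let $q$ be a smooth solution of~\eqref{eq:vorticity} on $[0,\infty)$. There exists an integer $n\ge2$ such that the $L^{2}$ distance from $q(t)$ to the set
  \begin{equation*}
    \HH_{\Sigma}\cap\bigl(\cZ\cup(\HH_{1}\oplus\HH_{n})\bigr)
  \end{equation*}
  tends to $0$ as $t\to\infty$.
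\end{thm}

\begin{proof}
  The bracket $\{\Lambda q,q\}$ is orthogonal to $q$ and to $\Lambda q$. It is also orthogonal to $\HH_{1}$, since
  \begin{equation*}
    \langle\{\Lambda q,q\},\bb\cdot\xx\rangle=-\langle\{\bb\cdot\xx,q\},\Lambda q\rangle
  \end{equation*}
  and the operator~\eqref{eq:rotation} is skew-symmetric and commutes with $\Lambda$. Hence $q_{1}(t)=e^{d_{1}t}q_{1}(0)$, and
  \begin{equation*}
    \frac{d}{dt}\norm{q}^{2}=2\sum_{l}d_{l}\norm{q_{l}}^{2},\qquad
    \frac{d}{dt}\sum_{l}\frac{\norm{q_{l}}^{2}}{l(l+1)}=2\sum_{l}\frac{d_{l}\norm{q_{l}}^{2}}{l(l+1)} .
  \end{equation*}
  Both quantities are nonincreasing, and $q_{1}(t)$ converges. It follows that the limits
  \begin{equation*}
    Z:=\lim_{t\to\infty}\sum_{l\ge2}\norm{q_{l}}^{2},\qquad E:=\lim_{t\to\infty}\sum_{l\ge2}\frac{\norm{q_{l}}^{2}}{l(l+1)}
  \end{equation*}
  exist. Write $q=p+r$, where $p$ is the projection of $q$ onto $\HH_{\Sigma}$. The first identity also gives $\int_{0}^{\infty}\norm{r}^{2}\,dt<\infty$.

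  For every real polynomial $\varphi$ with zero mean, we have
  \begin{equation}\label{eq:weak}
    \frac{d}{dt}\langle q,\varphi\rangle=\langle q,\{\Lambda q,\varphi\}\rangle+\langle q,D\varphi\rangle .
  \end{equation}
  The right-hand side is a continuous function of $q\in L^{2}$, bounded on bounded sets. Thus $p$ is bounded and Lipschitz in time. The function $\norm{q}^{2}$ is continuous, monotone and bounded, so $\norm{r}^{2}=\norm{q}^{2}-\norm{p}^{2}$ is uniformly continuous. Being integrable, it tends to $0$. In particular, the trajectory is relatively compact in $L^{2}$, and it approaches the set of its limit points.

  Let $\bar q=\lim q(t_{j})$ be a limit point, with $t_{j}\to\infty$. By Ascoli's theorem, a subsequence of the translates $q(t_{j}+\cdot\,)$ converges in $L^{2}$, locally uniformly in time, to a curve in $\HH_{\Sigma}$ passing through $\bar q$. This curve satisfies~\eqref{eq:weak} in integral form, and $D$ vanishes on $\HH_{\Sigma}$. It is therefore a solution of the Euler equation, and Theorem~\ref{thm:harmonics} gives $\bar q\in\cE\cap\HH_{\Sigma}$.

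  Finally, if $\bar q\notin\cZ$, then $\bar q=\bar q_{1}+\bar q_{n}$ with $n\ge2$ and $\bar q_{n}\ne0$. In that case $n(n+1)=Z/E$, so $n$ is the same for all such limit points.
\end{proof}

\section{Conclusion}

By writing the vorticity equation in a frame attached to a Maxwell multipole, we have shown that zonal flows and Rossby--Haurwitz waves are the only solutions on the sphere:
\begin{itemize}
  \item with \emph{finitely many spherical harmonics}, for every inversion law which distinguishes the degrees $l\ge2$ (Theorem~\ref{thm:harmonics});
  \item with \emph{finitely many wavenumbers} and $C^{1}$ vorticity, for the Euler and Navier--Stokes equations (Theorem~\ref{thm:wavenumbers}).
\end{itemize}
Every other smooth Euler flow involves infinitely many harmonics at all but countably many times (Corollary~\ref{cor:spreading}). When all but finitely many degrees are damped, every limit state belongs to one of the two families (Theorem~\ref{thm:damping}).

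We have not proved that a partially damped flow selects a single zonal flow or a single wave. Nor have we classified the solutions with finitely many wavenumbers below the $C^{1}$ threshold, where Example~\ref{ex:modon} shows that others exist.

\appendix

\section{Smooth choice of a multipole}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
  A nonzero harmonic has finitely many multipoles. After a fixed rotation and a restriction of $I$, we may assume that the vertical axis is never a multipole of $h(t)$. The coefficients of $Y_{N}^{N}$ and $Y_{N}^{-N}$ are then nonzero, so that, by~\eqref{eq:cartan}, the polynomial
  \begin{equation*}
    f(t,\zeta):=h(t)(\bp(\zeta))
  \end{equation*}
  has degree exactly $2N$ in $\zeta$. Its coefficients are of class $C^{1}$ in $t$.

  Choose a time $t_{0}$ at which the number of distinct roots is maximal, and a root $\zeta_{0}$ of $f(t_{0},\cdot)$, of multiplicity $m$. Surround the roots of $f(t_{0},\cdot)$ by small disjoint discs. For $t$ close to $t_{0}$, Rouch\'e's theorem shows that each disc contains the same number of roots as before, counted with multiplicity. By maximality, each disc contains only one distinct root. Hence $f(t,\cdot)$ has a root $\zeta(t)$ of multiplicity $m$ near $\zeta_{0}$, which depends continuously on $t$. It is a simple root of $\partial_{\zeta}^{m-1}f(t,\cdot)$, so it is of class $C^{1}$ by the implicit function theorem.

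  The vector $\bp(\zeta(t))$ is isotropic and nonzero. Its real and imaginary parts are therefore orthogonal and have the same length $\rho(t)>0$. We can write
  \begin{equation*}
    \bp(\zeta(t))=\rho(t)\left(\pmb{E}_{1}(t)-i\pmb{E}_{2}(t)\right),
  \end{equation*}
  where $\pmb{E}_{1},\pmb{E}_{2}$ are orthonormal and of class $C^{1}$. Let $R(t)$ be the rotation with columns $\pmb{E}_{1}$, $\pmb{E}_{2}$, $\pmb{E}_{1}\times\pmb{E}_{2}$. Then $R(t)\bp(0)$ is a multiple of $\bp(\zeta(t))$, and the binary form of $h(t)\circ R(t)$ vanishes at $0$. We conclude by~\eqref{eq:cartan} and~\eqref{eq:vertical}.
\end{proof}

\end{document}
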